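\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{definicion}[teo]{Definition}
\newtheorem{lema}[teo]{Lemma}

\newcommand{\zP}{\mathbb{P}}
\newcommand{\zC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\rg}{rank}
\DeclareMathOperator{\ev}{ev}

\title{On the rank of a ternary form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest Waring rank of a ternary form of degree $d$ and
border rank $b$ is $(d+3)^2/4-b+O(1+b^2/d^2)$ for $d<b\le d^2/8$, and that
the order of the error term cannot be improved. We find the dimensions of the
loci of highest rank up to $O(d)$. We also give a rule of Sylvester's type
that computes the rank up to $6b$ when $b\le d^2/800$.
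\end{abstract}

\maketitle

\section{Introduction}

The \emph{rank} of a complex form of degree $d$ is the smallest number of
$d$th powers of linear forms that add up to it. Its \emph{border rank} is the
smallest $b$ such that it is a limit of forms of rank $b$. Building on
Sylvester, Comas and Seiguer \cite{CS} proved that the ranks of the binary
forms of border rank $b\ge2$ are exactly $b$ and $d+2-b$. So in two variables
each extra unit of border rank lowers the largest possible rank by one.

We find the corresponding law in three variables. Write $M(d,b)$ for the
largest rank of a ternary form of degree $d$ and border rank $b$. We prove that
$$
\frac{b^2}{4d^2}-51\ \le\ M(d,b)+b-\frac{(d+3)^2}{4}\ \le\ 800\,\frac{b^2}{d^2}+1
$$
for $d+1\le b\le d^2/8$, the upper bound being valid for all $b$ (see theorem
\ref{main}). Thus $(d+3)^2/4$ takes the place of $d+2$. The inequalities give
$M(d,b)$ up to a bounded error when $b/d$ is bounded, and they show that
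$(d+3)^2/4-M(d,b)$ is asymptotic to $b$ when $d<b=o(d^2)$. They also show
that, unlike the binary law, the ternary law is not linear.

The result can be read as a description of the strata of highest rank. There
is an absolute constant $c>0$ such that, for $d+3\le k\le cd^2$, the forms of
rank at least $(d+3)^2/4-k$ all have border rank at most $k+O(1+k^2/d^2)$, and
they make up a set of dimension $3k+O(d)$.

In the last section we attach to each form of border rank $b\le d^2/800$ an
integer $e$, found by solving linear systems and testing polynomials for
repeated factors, and we show that the rank is within $6b$ of $e(d+3-e)$.

Earlier extensions of the theorem of Comas and Seiguer to more variables treat
small border ranks; see for instance \cite{BGI,BB}. At the other end, the
general ternary form has rank $d^2/6+O(d)$ \cite{AH}, while the maximum rank
is $d^2/4+O(d)$. The lower bound for the maximum comes from monomials
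\cite{CCG} (see also \cite{BuT}). The upper bound $(d^2+6d+1)/4$ is due to De
Paris \cite{DP} and improves on \cite{BlT}. It is the result closest to ours,
but it does not involve the border rank. Loci of rank higher than generic are
studied for arbitrary varieties in \cite{BHMT}, from which we borrow the device
of adding general powers to a form of high rank.

Our tools are classical. Cayley--Bacharach relations and linkage were applied
to decompositions of ternary forms in \cite{AC}, and their connection with
vector bundles goes back to \cite{GH}. We make no attempt to optimize the
constants. In particular, we do not determine the asymptotic value of
$M(d,b)/d^2$ when $b$ is a fixed positive fraction of $d^2$.

\section{Rank of a ternary form}

Let $S=\zC[x,y,z]$ and $N_i=\dim S_i$, with $N_i=0$ for $i<0$. As in
\cite{CS}, we regard a form of degree $d\ge1$ as a functional
$\varphi\in S_d^*$. Powers of linear forms then become the evaluations
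$\ev(v)$ at vectors $v\in\zC^3$.

\begin{definicion}
The rank of $\varphi\in S_d^*$, written $\rg\varphi$, is the smallest length
$r$ of an expression $\varphi=\ev(v_1)+\dots+\ev(v_r)$. The border rank
$b(\varphi)$ is the smallest $r$ such that $\varphi$ is in the closure of the
set of these sums.
\end{definicion}

Throughout we put
$$
R=\frac{(d+3)^2}{4},\qquad m=\left\lfloor \frac d2\right\rfloor .
$$
Our main result is the following.

\begin{teo}\label{main}
There is an absolute constant $c>0$ such that the following statements hold in
every degree $d$.
\begin{enumerate}
\item Every form $\varphi$ of border rank $b$ satisfies
$$\rg\varphi+b\le R+1+800\,b^2/d^2 .$$
\item For each integer $b$ with $d+1\le b\le d^2/8$, some form $\varphi$ of
border rank $b$ satisfies
$$\rg\varphi+b\ge R-51+b^2/(4d^2).$$
\item Every form $\varphi$ of border rank $b$ satisfies $\rg\varphi\le R+1-cb$.
\item For each integer $k$ with $d+3\le k\le cd^2$,
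$$3k-3d-9\le\dim\{\varphi\in S_d^*:\rg\varphi\ge R-k\}\le 3k+3 .$$
\end{enumerate}
\end{teo}

The proof uses apolarity, for which we refer to \cite{IK}. Fix
$\varphi\ne0$. For $p\in S_i$ define $p\varphi\in S_{d-i}^*$ by
$(p\varphi)(f)=\varphi(pf)$. The forms $p$ with $p\varphi=0$ span a homogeneous
ideal $I$. Put $A=S/I$ and $h(i)=\dim A_i$. The functional $\varphi$ makes
$A_i$ dual to $A_{d-i}$, so $h(i)=h(d-i)$. We write
$$
\kappa=h(m),\qquad \alpha=\min\{i: I_i\neq0\}.
$$
The number $\kappa$ is the rank of the catalecticant pairing
$S_m\times S_{d-m}\to\zC$, $(f,g)\mapsto\varphi(fg)$. Hence
$\kappa\le b(\varphi)$.

Let $Z\subset\zP^2$ be a finite scheme, of length $|Z|$. A functional $\psi$ on
$H^0(\cO_Z(d))$ \emph{induces} a functional on $S_d$ through the restriction
map. We call $\psi$ \emph{nondegenerate} if it does not factor through a proper
subscheme of $Z$. This is the same as saying that it generates the
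$\cO_Z$-module $H^0(\cO_Z(d))^*$. Any $\psi$ is nondegenerate on the subscheme
defined by its annihilator.

\medskip

Besides Bertini's theorems and Serre duality, we rely on the following known
results.

\begin{prop}\label{known}
\begin{enumerate}
\item \cite{St} For every ternary form, $h$ is nondecreasing on $[0,d/2]$.
\item \cite{AH} If $d\ge5$, the sums of $r$ evaluations form a subset of
$S_d^*$ of dimension $\min\{3r,N_d\}$.
\item \cite[Lemma 9.8]{Ha} Let $V$ be a proper subspace without base points of
the binary forms of some degree. The products of $V$ with the linear forms span
a space of dimension at least $\dim V+2$.
\end{enumerate}
\end{prop}

\begin{prop}\label{finite}
Let $Z\subset\zP^2$ be a finite scheme and $\psi$ a functional on
$H^0(\cO_Z(n))$.
\begin{enumerate}
\item \cite{Fo} $Z$ is smoothable. Hence the form induced by $\psi$ has border
rank at most $|Z|$.
\item {\rm (Serre; see \cite{GH,La})} If $\psi$ is nondegenerate, then $Z$ is
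Gorenstein, and so is a local complete intersection. If moreover $\psi$ induces
zero on $S_n$, there is a rank two vector bundle $E$ with an exact sequence
$$0\to\cO\to E\to\cI_Z(n+3)\to0 .$$
\item \cite{Ch} If $\cI_Z$ is $t$-regular, then $\cI_Z^2$ is $2t$-regular.
\item \cite{DV} Let $Z\neq\emptyset$, and let $\sigma_i$ be the first difference
of its Hilbert function. The finite schemes with this Hilbert function form a
family of dimension $1+|Z|+\sum_i\sigma_i(\sigma_{i+1}-\sigma_{i+2})$.
\end{enumerate}
\end{prop}

\begin{teo}[Bayer--Stillman \cite{BS}]\label{bs}
Let $J\subset S$ be an ideal generated in degree $j$. Suppose that two linear
forms $\ell,\ell'$ satisfy
$$
(J:\ell)_j=J_j,\qquad ((J,\ell):\ell')_j=(J,\ell)_j,\qquad (J,\ell,\ell')_j=S_j .
$$
Then $J$ is $j$-regular. In particular, it agrees with its saturation in
degrees $\ge j$.
\end{teo}

We begin by finding a reduced curve of degree about $d/2$ whose equation lies
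in $I$.

\begin{lema}\label{gcd}
If $i>d/2$, no nonconstant form divides all the members of $I_i$. In
particular, $I_{m+1}$ contains a square-free form.
\end{lema}

\begin{proof}
Let $p$ have degree $e\ge1$. Let $h'$ be the Hilbert function attached to
$p\varphi$, or zero if $p\varphi=0$. Then $\dim(A/pA)_n=h(n)-h'(n-e)$ for all
$n$. The function $h'$ is symmetric about $(d-e)/2$, and $d-i$ is at least as
close to this center as $d-i-e$. By proposition \ref{known}(1),
$h'(i-e)=h'(d-i)\ge h'(d-i-e)$. Hence
$$
\dim(A/pA)_i\le\dim(A/pA)_{d-i}\le\dim(S/pS)_{d-i}<\dim(S/pS)_i ,
$$
so $I_i\not\subset pS$. The last assertion follows from Bertini's theorem.
\end{proof}

It follows that $\alpha\le m+1$, so that $\alpha(\alpha+1)/2=h(\alpha-1)\le\kappa$.
We record the consequence
\begin{equation}\label{small}
\kappa\le d^2/800\quad\Longrightarrow\quad\alpha\le d/20 .
\end{equation}

The next lemma explains the number $R$. It rests on the standard fact that a
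homogeneous map which is submersive at one of its zeros is surjective.

\begin{lema}\label{zero}
Let $g$ be a square-free form of degree $a$, where $1\le a\le(d+3)/2$, and let
$n=a(d+3-a)$.
\begin{enumerate}
\item There are nonzero vectors $v_1,\dots,v_n$ with $\sum\ev(v_i)=0$ in
$S_d^*$, such that the forms of degree $d$ singular at every $[v_i]$ are exactly
the multiples of $g^2$.
\item If $g\varphi=0$, then $\rg\varphi\le n$.
\end{enumerate}
In particular, every form has rank at most $R$.
\end{lema}

\begin{proof}
Cut the curve $C=\{g=0\}$ with a general curve of degree $d+3-a$. The
intersection $X$ consists of $n$ smooth points of $C$. By the Euler--Jacobi
formula \cite{GH}, the evaluations at these points satisfy a linear relation on
$S_d$ with all coefficients nonzero. Rescaling representatives, we get
$\sum\ev(v_i)=0$.

The line bundle $\cO_C(d)(-2X)=\cO_C(2a-d-6)$ has no nonzero sections. So a
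form of degree $d$ singular along $X$ is a product $gf$, and $f$ vanishes on
$X$. Since $\cO_C(d-a)(-X)=\cO_C(-3)$, the form $g$ divides $f$. This proves (1).

Now let the vectors move in the affine cone over $C$, and consider the map
$(w_i)\mapsto\sum\ev(w_i)$ with values in $H^0(\cO_C(d))^*$. At $(v_i)$ it
vanishes, and the cokernel of its differential is dual to
$H^0(\cO_C(d)(-2X))=0$. The image is therefore a cone containing a neighborhood
of $0$, so it is the whole space. This proves (2). The last assertion follows
from (2) and lemma \ref{gcd}.
\end{proof}

To subtract the border rank from this bound we need a finite scheme that
carries $\varphi$. The next lemma builds one. Its first step, in which a flat
stretch of a difference function produces a fixed curve, adapts an idea of
Davis \cite{Da}.

\begin{lema}\label{scheme}
Suppose that $\alpha\le d/20$. There are an integer $j$ with
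$d/8\le j\le 9d/40$, a form $q$ of degree $s\ge0$, and finite schemes $W$ and
$Z$ with the following properties.
\begin{enumerate}
\item The ideal sheaf $\cJ$ generated by $I_j$ is $j$-regular and equals $q\cI_W$.
\item $\cJ\subset\cI_Z$, and $\cI_Z$ is $(m+s)$-regular.
\item $\varphi$ is induced by a nondegenerate functional on $H^0(\cO_Z(d))$.
\item $s\le\min\{\alpha,\,10\kappa/d\}$ and
$|Z|\le\min\{\alpha(m+1),\,11\kappa/2\}$.
\end{enumerate}
\end{lema}

\begin{proof}
Note that $d\ge20$, because $\alpha\ge1$. Let $\ell$ be a general linear form.
Let $V_i$ be the image of $I_i$ in the space of binary forms $(S/\ell S)_i$, and
let $\gamma(i)=\dim(A/\ell A)_i$ be its codimension. For $i\ge\alpha$ we have
$V_i\ne0$, so $\gamma$ is nonincreasing and at most $\alpha$ in this range. Hence
$\gamma(j)=\gamma(j+1)$ for some $j$ with
$$\lceil d/8\rceil\le j\le\lceil d/8\rceil+\alpha\le 9d/40 .$$

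By lemma \ref{gcd}, $V_i$ has no base points for $i\ge m+1$. By proposition
\ref{known}(3), $\gamma$ decreases strictly from there on until it vanishes. As
$d-j\ge m+1+\alpha$, we get $\gamma(d-j)=0$. By duality, multiplication by
$\ell$ is injective on $A_j$. So the ideal $J$ generated by $I_j$ satisfies
$(J:\ell)_j=J_j$.

Next, $\dim V_{j+1}=\dim V_j+1$. Divide $V_j$ by the greatest common divisor of
its members and apply proposition \ref{known}(3). We find that $V_j$ consists of
all multiples of degree $j$ of one binary form. The other two conditions of
theorem \ref{bs} then hold for a general $\ell'$, and $J$ is $j$-regular. Taking
for $q$ the greatest common divisor of $I_j$, we obtain (1).

Fix a nonzero $f\in I_\alpha$. It is a section of $\cJ(\alpha)$, so $q$ divides
$f$ and $s\le\alpha$. By regularity and proposition \ref{known}(1),
\begin{equation}\label{kappa}
\kappa\ge h(j)=N_j-N_{j-s}+|W|\ge s(j-s/2)+|W|\ge sd/10+|W| .
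\end{equation}

Using lemma \ref{gcd}, choose $g\in I_{m+1}$ prime to $f$, and define $Z_0$ by
$\cI_{Z_0}=\cJ+(g)$. B\'ezout's theorem gives $|Z_0|\le\alpha(m+1)$. The kernel of
$\cO_{Z_0}\to\cO/(q,g)$ is a quotient of $\cO_W$, so also
$|Z_0|\le s(m+1)+|W|$. This is at most $11\kappa/2$, by (\ref{kappa}) and
$m+1\le 11d/20$.

The sheaf $\cJ'=\cJ:g=q(\cI_W:g)$ fits in an exact sequence
$$
0\to\cJ'(-m-1)\to\cJ\oplus\cO(-m-1)\to\cI_{Z_0}\to0 .
$$
Since $\cJ'/\cJ$ has finite length and $d-m\ge j$, we have
$H^1(\cJ'(d-m-1))=0$. Therefore
$$H^0(\cI_{Z_0}(d))=J_d+gS_{d-m-1}\subset I_d ,$$
and $\varphi$ is induced by a functional $\psi$ on $H^0(\cO_{Z_0}(d))$. Moreover,
$H^1(\cJ(m+s-1))=0$ and $H^2(\cJ'(s-2))\cong H^2(\cO(-2))=0$. Hence
$H^1(\cI_{Z_0}(m+s-1))=0$, and the ideal sheaf of every subscheme of $Z_0$ is
$(m+s)$-regular. We take for $Z$ the subscheme on which $\psi$ is nondegenerate.
\end{proof}

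We now exchange a scheme that carries $\varphi$ for a reduced set on a curve
through it. The longer the scheme, the smaller the reduced set. When the curve
is a line, this is the mechanism behind the number $d+2-b$ of \cite{CS}.

\begin{lema}\label{link}
Let $Z$ be an effective Cartier divisor on an integral plane curve $C$ of degree
$a$, and let $\varphi$ be induced by a nondegenerate functional $\psi$ on
$H^0(\cO_Z(d))$. Put $P=\cO_C(d+3-a)(-2Z)$. If $\chi(P)>0$, then
$$
\rg\varphi\le a(d+3-a)-|Z|+h^1(P)+1 .
$$
\end{lema}

\begin{proof}
Let $K=\omega_C(-d)=\cO_C(a-3-d)$. For an effective Cartier divisor $B$, duality
identifies the $\cO_B$-modules $H^0(K(B)|_B)$ and $H^0(\cO_B(d))^*$. The coboundary
$$
\partial:H^0(K(B)|_B)\to H^1(K)=H^0(\cO_C(d))^*
$$
takes a functional to the form it induces. Thus $\psi$ is a generator of
$K(Z)|_Z$, and $\partial\psi=\varphi$.

If a torsion free sheaf $G$ of rank one on $C$ has $h^1(G)>0$, then twisting it
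by a general point lowers $h^1$ by one, since
$H^1(G)^*=\operatorname{Hom}(G,\omega_C)$. Let $D_0$ be a sum of $h^1(P)$ general
points, so that $H^1(P(D_0))=0$. As $\chi(P)>0$, the bundle $P(D_0)$ has
finitely many base points. The number $h^1(\mathfrak m_pP(D_0))$ is $1$ at these
points $p$, and $0$ at all others. Add one more general point to $D_0$. We get a
divisor $D$ of degree $h^1(P)+1$, disjoint from $Z$, such that $P(D)$ is globally
generated and $H^1(P(D))=0$.

Let $L=P(D+Z)=K(Z)^{-1}(D)$, and let $u$ be the section of $\cO_C(D)$ that
defines $D$. Then $u/\psi$ generates $L|_Z$. Since $L(-Z)=P(D)$, this generator
lifts to a section $v_0$ of $L$, and the linear system spanned by $v_0$ and
$H^0(L(-Z))$ has no base points. By Bertini's theorem, a general
$v\in v_0+H^0(L(-Z))$ vanishes on a reduced set $X$ of smooth points, disjoint
from $Z$.

The quotient $\theta=u/v$ is a global section of $K(Z+X)$ with
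$\theta|_Z=\psi$. The coboundary of the restriction of a global section is zero,
so $\varphi=-\partial(\theta|_X)$. This is a linear combination of evaluations at
the points of $X$. Finally, $|X|=\deg L=a(d+3-a)-|Z|+\deg D$.
\end{proof}

Together, the last two lemmas give the upper bound for forms with a small
catalecticant.

\begin{prop}\label{upper}
Suppose that $\alpha\le d/20$, and let $Z$ and $s$ be as in lemma \ref{scheme}.
Then
$$
\rg\varphi+b(\varphi)\le\rg\varphi+|Z|\le R+1+8s^2\le R+1+800\,\kappa^2/d^2 .
$$
\end{prop}

\begin{proof}
The outer inequalities come from proposition \ref{finite}(1) and lemma
\ref{scheme}(4). For the middle one, put $a=m+s\le 11d/20$, and let $C$ be a
general curve of degree $a$ containing $Z$.

The sheaf $\cI_Z(a)$ is globally generated. Its sections include the multiples
of a nonzero form in $I_\alpha$, and $\alpha<a$, so the linear system is not
composed with a pencil. Hence $C$ is integral. At each point $p$ of $Z$, the
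equation of $C$ lies outside $\mathfrak m_p\cI_Z$, and $\cI_Z$ has two generators
by proposition \ref{finite}(2). So $Z$ is a Cartier divisor on $C$. The bundle
$P$ of lemma \ref{link} satisfies
$$
\chi(P)=\frac{a(2d+9-3a)}{2}-2|Z|\ge\frac{7dm}{40}-\frac{d(m+1)}{10}>0 .
$$

It remains to bound $h^1(P)$. Put $n=d+3-a$, and note that $n\ge 2j$. The ideal
$\cO_C(-2Z)$ contains $\cJ^2\cO_C\cong\cI_W^2\cO_C(-2s)$, with a quotient of finite
length. Therefore $h^1(P)\le h^1(\cI_W^2\cO_C(n-2s))$. The sheaf $\cI_W$ is
$(j-s)$-regular. By proposition \ref{finite}(3), the forms of degree $n-2s$ map
onto $\cO/\cI_W^2$, and so onto $\cO_C/\cI_W^2\cO_C$. It follows that
$$
h^1(P)\le h^1(\cO_C(n-2s))=h^0(\cO_C(2a+2s-d-6))\le N_{4s-6}\le 8s^2 .
$$
Since $a(d+3-a)\le R$, lemma \ref{link} finishes the proof.
\end{proof}

When the catalecticant is large we use a different construction, which perturbs
the relation of lemma \ref{zero}.

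\begin{prop}\label{large}
If $\kappa\ge7(d+3)$, then
$$\rg\varphi\le R-\frac{\kappa^2}{12(d+3)^2}.$$
\end{prop}

\begin{proof}
Let $u$ be the largest integer with $u\le\kappa/(d+3)$ and $u\equiv d\pmod 2$,
and put $a=(d-u)/2$. Since $\kappa\le N_m\le(d+3)^2/8$, we have
$6\le u\le(d+3)/8$.

For a nonzero $p\in S_u$, let $\rho(p)$ be the rank of the map $S_a\to S_a^*$,
$g\mapsto pg\varphi$. This is the dimension of the image of $pS_a$ in $A_{a+u}$.
We have $h(a+u)=h(a)\ge\kappa-(N_m-N_a)$, because $\dim I_a\le\dim I_m$. Hence
\begin{align*}
\rho(p)&\ge h(a+u)-(N_{a+u}-N_a)\ge\kappa-\tfrac14u(d+3)-\tfrac12u(d+3)\\
&\ge\tfrac14u(d+3)\ge2u^2\ge N_u+3 .
\end{align*}
So for fixed $p\ne0$ and $w\ne0$, the condition $pg\varphi\in\zC\ev(w)$ defines a
subspace of $S_a$ of codimension at least $N_u+2$. The pairs $([p],[w])$ form a
variety of dimension $N_u+1$. Therefore a general $g\in S_a$ satisfies none of
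these conditions. In other words, at a general $g$ the map
\begin{equation}\label{sub}
S_a\to S_u^*\oplus\zC,\qquad g\mapsto(g^2\varphi,\ g(w))
\end{equation}
has surjective differential for every $w\ne0$.

In particular, $g\mapsto g^2\varphi$ is dominant. Put $r=\lceil N_u/3\rceil$. By
proposition \ref{known}(2) and generic smoothness, for general $g$ we have
$g^2\varphi=\sum_{k=1}^r\ev(w_k)$, where the $w_k$ are nonzero and the tangent spaces
to the Veronese cone at the $\ev(w_k)$ span $S_u^*$. By (\ref{sub}), we can move $g$
slightly without changing $g^2\varphi$, so that $g(w_k)\ne0$ for all $k$. The form
$g$ remains square-free.

Let $T\subset S_d^*$ be the kernel of multiplication by $g^2$, so that
$S_d^*/T\cong S_u^*$. Suitable multiples $y_k^0$ of the $w_k$ satisfy
$\varphi-\sum\ev(y_k^0)\in T$, and the tangent spaces at the $\ev(y_k^0)$ span
$S_d^*/T$. Take $v_1,\dots,v_n$ as in lemma \ref{zero}(1). The tangent spaces at
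the $\ev(v_i)$ span $T$. Since $\sum\ev(v_i)=0$, the map
$$
\Psi(\delta,y,t)=\frac1t\sum_{i=1}^n\ev(v_i+t\delta_i)+\sum_{k=1}^r\ev(y_k)
$$
is polynomial. By what we have just seen, $\Psi(\delta^0,y^0,0)=\varphi$ for some
$\delta^0$, and the differential of $\Psi$ in the variables $(\delta,y)$ is
surjective at this point. By the implicit function theorem, $\Psi=\varphi$ has a
solution with $t\ne0$. Hence
$$
\rg\varphi\le n+r\le R-\frac{(u+3)^2}{4}+\frac{u^2+3u+6}{6}\le R-\frac{(u+2)^2}{12},
$$
and $u+2>\kappa/(d+3)$.
\end{proof}

The next proposition goes in the opposite direction. It provides the forms that
account for the term $b^2/d^2$.

\begin{prop}\label{lower}
Let $3\le k\le d/2$, and let $\varphi$ be a general member of the vector space
$\Lambda=\{\varphi\in S_d^*:x^k\varphi=0\}$. Then
$$
\rg\varphi\ge\frac{(d-k+3)^2}{4}+\frac{3(k-2)(k-3)}{8},\qquad
\frac{k(d+2-k)}{2}\le\kappa\le b(\varphi)\le k(m+1).
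$$
\end{prop}

\begin{proof}
Let $r$ be the rank of a general member of $\Lambda$. The variety of $r$-tuples
$(v_i)$ with $\sum\ev(v_i)\in\Lambda$ has an irreducible component $V$ that
dominates $\Lambda$. Take a general point of $V$. There the $[v_i]$ are distinct,
and $V\to\Lambda$ has surjective differential. Let $X$ be the set of those $[v_i]$
that lie off the line $x=0$. For the other indices, $x(v_i)$ vanishes identically
on $V$.

We claim that no nonzero form $G$ of degree at most $d-1$ is singular at every
point of $X$. If there were one, we could remove its factors $x$ and multiply by a
power of $y$, and so assume that $G$ is prime to $x$ and of degree $d-1$. The
function $\sum_i(xG)(v_i)$ on $V$ would then have zero differential at our point.
So every member of $\Lambda$ would vanish on $xG$, and $x^k$ would divide $xG$.
This is absurd, and the claim follows. In particular, $X$ is not empty.

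The equation $x^k\varphi=0$ is a linear relation on $S_{d-k}$ among the evaluations
at the points of $X$, with all coefficients nonzero. Put $e=d-k+3$. Proposition
\ref{finite}(2) gives a bundle $E$ with $c_1=e$ and $c_2=|X|$, and exact sequences
$$
0\to\cO\to E\to\cI_X(e)\to0,\qquad
0\to E\to\operatorname{Sym}^2E\to\cI_X^2(2e)\to0 .
$$
Twist them by $t=d-1-2e=2k-d-7<0$. By the claim, $H^0(\cI_X^2(d-1))=0$. Applying
the claim to squares, we also get $H^0(\cI_X(k-4))=0$. Hence $H^0(E(t))=0$ and
$H^0((\operatorname{Sym}^2E)(t))=0$.

The bundle $F=(\operatorname{Sym}^2E)(-e)$ of traceless endomorphisms of $E$ is
self-dual, with $c_1(F)=0$ and $c_2(F)=4|X|-e^2$. We have shown that
$H^0(F(k-4))=0$. Since $1-k\le k-4$, we also have $H^2(F(k-4))=H^0(F(1-k))^*=0$.
By Riemann--Roch,
$$
0\ge\chi(F(k-4))=\tfrac32(k-2)(k-3)-4|X|+e^2 .
$$
As $r\ge|X|$, this is the bound on the rank.

By lemma \ref{gcd}, $I$ contains the ideal of a complete intersection of $x^k$
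and a form of degree $m+1$. So $b(\varphi)\le k(m+1)$ by proposition
\ref{finite}(1).

To bound $\kappa$ from below it is enough to exhibit one member of $\Lambda$. In
the chart $z=1$, let $Y$ be the union of the schemes defined by the ideals
$(y-i,\ x^{\min\{k,m+1-i\}})$ for $0\le i\le m$. The polynomials
$x^ly(y-1)\cdots(y-i+1)$ with $l<k$ and $l+i\le m$ form a triangular basis of
$\cO_Y$. So both $S_m$ and $S_{d-m}$ map onto $\cO_Y$. A nondegenerate functional
on $Y$ then induces a member of $\Lambda$ with
$$\kappa=|Y|=\frac{k(2m+3-k)}{2}\ge\frac{k(d+2-k)}{2}.\qedhere$$
\end{proof}

We are ready to put the pieces together.

\begin{proof}[Proof of theorem \ref{main}]
Statements (1) and (3) are trivial for $\varphi=0$, so we assume $\varphi\ne0$ there.

(1) If $\kappa\le d^2/800$, use (\ref{small}) and proposition \ref{upper}. Otherwise
$b\ge\kappa>d^2/800$. Then $b\le800\,b^2/d^2$, and the bound $\rg\varphi\le R$ of
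lemma \ref{zero} is enough.

(2) Suppose that $\varphi_0$ has border rank at most $b$ and catalecticant rank
$\kappa_0$. Add general evaluations to it, one at a time. Each step raises the border
rank by at most one and lowers the rank by at most one. It raises the catalecticant
rank by exactly one, until this reaches $N_m$, and $N_m\ge d^2/8\ge b$. So after at most
$b-\kappa_0$ steps we meet a form $\varphi$ of border rank exactly $b$, and
\begin{equation}\label{add}
\rg\varphi+b\ge\rg\varphi_0+\kappa_0 .
\end{equation}

Put $k=\lfloor b/(m+1)\rfloor\le d/4$. The range of $b$ forces $d\ge9$, so
$b/d<11(k+1)/18$ and $b^2/(4d^2)\le3(k+1)^2/32$. If $k\ge3$, take $\varphi_0$ from
proposition \ref{lower}. Then
\begin{align*}
\rg\varphi_0+\kappa_0-R&\ge\frac{(k-1)(k-18)}{8}\\
&=\frac{3(k+1)^2}{32}+\frac{(k-41)^2-1612}{32}\ge\frac{b^2}{4d^2}-51 .
\end{align*}
If $k\le2$, take for $\varphi_0$ the monomial $\mu$ with exponents $1$, $d-1-m$ and $m$.
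Its ideal is $(x^2,y^{d-m},z^{m+1})$, so $\kappa_0=d$ and $b(\mu)\le2(d-m)\le d+1$. By
\cite{CCG},
\begin{equation}\label{mono}
\rg\mu=(d-m)(m+1)\ge R-d-9/4 .
\end{equation}
Here $b^2/(4d^2)<1$, so (\ref{add}) gives (2) in this case as well.

(3) If $\kappa\le d^2/1600$, then $800\kappa^2/d^2\le b/2$, and proposition \ref{upper}
gives $\rg\varphi\le R+1-b/2$. If $\kappa>d^2/1600$ and $d$ is large, proposition
\ref{large} shows that $R-\rg\varphi$ is at least a fixed positive multiple of $d^2$,
while $b\le R\le4d^2$. For the finitely many remaining degrees, $\rg\varphi\le R$ and
$b$ is bounded. So (3) holds for every sufficiently small $c$.

(4) Taking $c$ small, we may assume that $d$ is large, since otherwise there is no $k$
in the range. By (\ref{mono}), the sum of $\mu$ and any $k-d-3$ evaluations has rank
at least $R-k$. These sums form a set of dimension $3(k-d-3)$, by proposition
\ref{known}(2).

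Conversely, let $\rg\varphi\ge R-k$. If $c$ is small enough, proposition \ref{large}
forces $\kappa\le d^2/3200$. Then lemma \ref{scheme} applies, with $s\le d/320$, and
proposition \ref{upper} gives
\begin{equation}\label{length}
|Z|\le k+1+8s^2 .
\end{equation}
The homogeneous ideal of $Z$ agrees with $I$ in degrees at most $j$. So the first
difference of the Hilbert function of $Z$ satisfies $\sigma_i=i+1$ for $0\le i<\alpha$,
and is nonincreasing from $i=\alpha-1$ on. Also $\sigma_j\ge s$, because $q$ divides
every member of $I_j$.

Put $t_n=\sigma_{n-1}-\sigma_n$, with $\sigma_i=0$ for $i<0$. Then $\sum t_n=0$ and
$\sum nt_n=|Z|$. By proposition \ref{finite}(4), the schemes with the Hilbert function
of $Z$ form a family of dimension $2|Z|-\delta$, where
$$
\delta=-1+\sum_{n\ge0}t_n(n-1-\sigma_{n-2}).
$$
The term with $n=0$ equals $1$. The terms with $1\le n<\alpha$ vanish, and the others
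are nonnegative. Keeping only those with $n>j$, we get
$$
\delta\ge\sigma_j(j-\alpha)\ge 3sd/40\ge24s^2 .
$$
The forms induced from the schemes of this family therefore depend on at most
$3|Z|-24s^2$ parameters, and this is at most $3k+3$ by (\ref{length}). Only finitely
many Hilbert functions occur, so (4) follows.
\end{proof}

\section{Computing the rank}

Sylvester's rule, in the form given in \cite{CS}, finds a finite subscheme of $\zP^1$
from the kernel of a catalecticant and asks whether it is reduced. In the plane we ask
instead for the least degree of a reduced curve through the nonreduced part of such a
scheme.

Let $\varphi\ne0$ satisfy $\alpha\le d/20$. By (\ref{small}), this is the case whenever
$b(\varphi)\le d^2/800$. The first step is to compute the scheme $Z$ of lemma
\ref{scheme}, by following its proof. The spaces $I_i$ are the kernels of the
catalecticant matrices of $\varphi$. Their restrictions to a general line give $j$. The
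space $I_j$ and a general member of $I_{m+1}$ cut out $Z_0$. Solving linear systems, we
find the functional $\psi$ and then its annihilator, which defines $Z$.

The second step concerns the union $Z'$ of the nonreduced connected components of $Z$.
If $Z'$ is empty, put $e=0$. Otherwise, for $i=1,\dots,m$, test whether a general form of
degree $i$ vanishing on $Z'$ is nonzero and square-free. Let $e$ be the first degree that
passes the test, and put $e=m+1$ if none does.

\begin{teo}\label{rule}
With this notation,
$$
\bigl|\,\rg\varphi-e(d+3-e)\,\bigr|\le6\kappa\le6\,b(\varphi).
$$
\end{teo}

\begin{proof}
If $e=0$, then $\rg\varphi\le|Z|\le6\kappa$ and we are done. So let $Z'$ be nonempty.

If $e=m+1$, lemmas \ref{gcd} and \ref{zero} give $\rg\varphi\le e(d+3-e)$. If $e\le m$,
write $\varphi$ as the sum of a form induced from $Z'$ and at most $|Z|$ evaluations, and
apply lemma \ref{zero} to the first summand. In both cases
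$\rg\varphi\le e(d+3-e)+|Z|$, which gives the upper bound.

For the lower bound, let $\varphi=\sum\ev(v_i)$ be a shortest expression, and let $X$ be the
set of the points $[v_i]$. The functional $\psi'=\psi-\sum\ev(v_i)$ on the scheme $Z\cup X$
induces zero on $S_d$. Let $Y$ be the subscheme on which it is nondegenerate. An evaluation
vanishes on the socle of each component of $Z'$, whereas $\psi$ does not. So $Y$ consists of
$Z'$ and some reduced points. We shall prove that
\begin{equation}\label{cb}
|Y|\ge e(d+3-e)-s^2 .
\end{equation}
This is enough, since $|Y|\le\rg\varphi+|Z|$, and lemma \ref{scheme}(4) gives
$|Z|+s^2\le11\kappa/2+\kappa/2$.

We argue as in Reider's method (see \cite{La}). We may assume that $|Y|<R$. Proposition
\ref{finite}(2) gives a bundle $E$ with an exact sequence
$$0\to\cO\to E\to\cI_Y(d+3)\to0,$$
and $c_1(E)^2>4c_2(E)$. By the Schwarzenberger--Bogomolov inequality, $E$ is unstable. So it
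has a saturated subsheaf $\cO(d+3-t)$ with $t<(d+3)/2$, and
$$|Y|=c_2(E)\ge t(d+3-t).$$
This subsheaf cannot lie in $\cO$, so it gives a nonzero form of degree $t$ vanishing on $Y$.
Let $f$ be the product of the distinct irreducible factors of that form.

If $d-t<m+s-1$, then $(d+3)/2-t<s$. So $t(d+3-t)\ge R-s^2$, and (\ref{cb}) holds.

If $d-t\ge m+s-1$, then $S_{d-\deg f}$ maps onto $\cO_{Z'}$, by lemma \ref{scheme}(2). The
functional $f\psi'$ factors through $Z'$, because $f$ vanishes at the reduced points of $Y$.
It also induces zero on $S_{d-\deg f}$. Hence $f\psi'=0$. As $\psi'$ is nondegenerate, the
square-free form $f$ vanishes on $Z'$. Therefore $e\le t<(d+3)/2$, and (\ref{cb}) holds again.
\end{proof}

In particular, the rule gives the rank of every ternary form of border rank $o(d^2)$ with an
error of $o(d^2)$.

\begin{thebibliography}{BHMT}

\bibitem[AH]{AH} Alexander J., Hirschowitz A.,
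{\it Polynomial interpolation in several variables},
J. Algebraic Geom. 4 (1995), 201--222.

\bibitem[AC]{AC} Angelini E., Chiantini L.,
{\it On the identifiability of ternary forms},
Linear Algebra Appl. 599 (2020), 36--65.

\bibitem[BB]{BB} Ballico E., Bernardi A.,
{\it Stratification of the fourth secant variety of Veronese varieties via the symmetric rank},
Adv. Pure Appl. Math. 4 (2013), 215--250.

\bibitem[BS]{BS} Bayer D., Stillman M.,
{\it A criterion for detecting $m$-regularity},
Invent. Math. 87 (1987), 1--11.

\bibitem[BGI]{BGI} Bernardi A., Gimigliano A., Id\`a M.,
{\it Computing symmetric rank for symmetric tensors},
J. Symbolic Comput. 46 (2011), 34--53.

\bibitem[BlT]{BlT} Blekherman G., Teitler Z.,
{\it On maximum, typical and generic ranks},
Math. Ann. 362 (2015), 1021--1031.

\bibitem[BHMT]{BHMT} Buczy\'nski J., Han K., Mella M., Teitler Z.,
{\it On the locus of points of high rank},
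Eur. J. Math. 4 (2018), 113--136.

\bibitem[BuT]{BuT} Buczy\'nski J., Teitler Z.,
{\it Some examples of forms of high rank},
Collect. Math. 67 (2016), 431--441.

\bibitem[CCG]{CCG} Carlini E., Catalisano M.V., Geramita A.V.,
{\it The solution to the Waring problem for monomials and the sum of coprime monomials},
J. Algebra 370 (2012), 5--14.

\bibitem[Ch]{Ch} Chandler K.A.,
{\it Regularity of the powers of an ideal},
Comm. Algebra 25 (1997), 3773--3776.

\bibitem[CS]{CS} Comas G., Seiguer M.,
{\it On the rank of a binary form},
Found. Comput. Math. 11 (2011), 65--78.

\bibitem[Da]{Da} Davis E.D.,
{\it Complete intersections of codimension $2$ in $\zP^r$: the Bezout--Jacobi--Segre theorem revisited},
Rend. Sem. Mat. Univ. Politec. Torino 43 (1985), 333--353.

\bibitem[DV]{DV} De Naeghel K., Van den Bergh M.,
{\it Ideal classes of three dimensional Artin--Schelter regular algebras},
J. Algebra 283 (2005), 399--429. The dimension formula is recalled in \S3.2 of their paper
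{\it On incidence between strata of the Hilbert scheme of points on $\zP^2$},
arXiv:math/0503731.

\bibitem[DP]{DP} De Paris A.,
{\it The asymptotic leading term for maximum rank of ternary forms of a given degree},
Linear Algebra Appl. 500 (2016), 15--29.

\bibitem[Fo]{Fo} Fogarty J.,
{\it Algebraic families on an algebraic surface},
Amer. J. Math. 90 (1968), 511--521.

\bibitem[GH]{GH} Griffiths P., Harris J.,
{\it Residues and zero-cycles on algebraic varieties},
Ann. of Math. 108 (1978), 461--505.

\bibitem[Ha]{Ha} Harris J.,
{\it Algebraic Geometry: A First Course},
Graduate Texts in Mathematics 133, Springer, 1995.

\bibitem[IK]{IK} Iarrobino A., Kanev V.,
{\it Power Sums, Gorenstein Algebras, and Determinantal Loci},
Lecture Notes in Mathematics 1721, Springer, 1999.

\bibitem[La]{La} Lazarsfeld R.,
{\it Lectures on linear series},
in Complex Algebraic Geometry, IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997, 161--219.

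\bibitem[St]{St} Stanley R.P.,
{\it Hilbert functions of graded algebras},
Adv. Math. 28 (1978), 57--83.

\end{thebibliography}
\end{document}
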